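\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Prescribed Gleason parts and point derivations]{Prescribed Gleason parts and\\ point derivations in uniform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a uniform algebra with two generators can have a nonzero bounded point derivation and no nontrivial Gleason parts, and that it can have a nontrivial Gleason part and no nonzero point derivations at all. The number two is best possible. More generally, the Gleason parts and the set of points carrying point derivations can be prescribed independently on any compact space, subject only to $\sigma$-compactness. For a compact subset of $\R^m$, this can be done with $m+1$ generators.
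\end{abstract}

\maketitle

\section{Introduction}

A \emph{uniform algebra} on a compact Hausdorff space $X$ is a uniformly closed algebra of continuous complex-valued functions on $X$ that contains the constants and separates points. The basic example is $P(X)$, the uniform closure of the polynomials on a compact set $X\subset\C^n$. An analytic disc in a maximal ideal space leaves two traces: a nontrivial Gleason part and a nonzero point derivation. Ghosh and Izzo \cite{GI} showed that each can occur without the other. They constructed a uniform algebra on a metrizable space with a nonzero bounded point derivation and only one-point parts. They also presented an example, due to Dales and Feinstein, with a nontrivial part and no nonzero point derivations. Both constructions adjoin infinitely many square roots and give no finite set of generators. The second uses uncountably many steps, and \cite{GI} leaves open whether such an example can even be separable.

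We show that both phenomena occur for polynomial approximation in two variables.

\begin{theorem}\label{thm-d}
There is a compact polynomially convex set $X\subset\C^2$ such that $P(X)$ is normal and has a nondegenerate bounded point derivation of infinite order, but has no nontrivial Gleason parts.
\end{theorem}

\begin{theorem}\label{thm-p}
There is a compact polynomially convex set $X\subset\C^2$ such that $P(X)$ is strongly regular and has a nontrivial Gleason part, but has no nonzero point derivations, bounded or unbounded.
\end{theorem}

The dimension cannot be lowered. If $X\subset\C$ is compact and polynomially convex, then each boundary point of $X$ is a peak point for $P(X)$, while each interior point lies in a nontrivial part and carries a nonzero bounded point derivation.

One can ask, beyond this, whether the two structures restrict each other in any way. Each is subject to one evident condition. The relation of lying in the same part is $\sigma$-compact, being the union of the compact sets $\{(\phi,\psi):\|\phi-\psi\|\le 2-1/n\}$. If the algebra has a dense sequence $(a_j)$, then the set of points carrying a nonzero bounded point derivation is also $\sigma$-compact, since the points carrying a point derivation $d$ with $\|d\|\le n$ and $|da_j|\ge1/n$ form a compact set. Our main theorem says that these conditions suffice.

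\begin{theorem}\label{thm-main}
Let $Z$ be a nonempty compact Hausdorff space, let $E\subset Z\times Z$ be a $\sigma$-compact equivalence relation, and let $D$ be a $\sigma$-compact, possibly empty, subset of $Z$. There is a normal uniform algebra $A$ on a compact Hausdorff space $X\supset Z$ with the following properties.
\begin{enumerate}
\item[(i)] The Gleason parts for $A$ are the equivalence classes of $E$ and the single points of $X\sm Z$.
\item[(ii)] At each point of $D$ there is a nondegenerate bounded point derivation of infinite order.
\item[(iii)] At each point of $X\sm D$, the algebra $A$ is strongly regular and has no nonzero point derivation, bounded or unbounded.
\item[(iv)] $A$ has bounded relative units at each point of $X\sm Z$.
\end{enumerate}
If $Z$ is metrizable, then $X$ can be taken to be metrizable.
\end{theorem}

\begin{theorem}\label{thm-gen}
Suppose in addition that $Z\subset\C^m$, $m\ge1$, and that $P(Z)=C(Z)$, as is the case when $Z\subset\R^m$. Then one can take $A=P(X)$, where $X\subset\C\times\C^m$ is compact and polynomially convex and meets $\{0\}\times\C^m$ exactly in $\{0\}\times Z$, which we identify with $Z$. The derivations in {\rm(ii)} are then given on polynomials by the Taylor coefficients in the first variable.
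\end{theorem}

Theorems~\ref{thm-d} and~\ref{thm-p} follow by taking $Z\subset\R$ finite. In the same way, all of Theorems~1.1--1.5 of \cite{GI} hold for algebras $P(X)$ with $X\subset\C^2$. Taking $Z=[0,1]$, we get in $\C^2$ a segment that is a Gleason part for an algebra with no nonzero point derivations. We also get a segment along which all the transverse derivatives are bounded although every part is trivial. The first of these examples should be compared with Browder's theorem \cite{Browder2}, by which the segment must be discrete in the norm topology.

Garnett \cite{Garnett} proved that every $\sigma$-compact, completely regular space $\Sigma$ occurs as a Gleason part. Izzo and Papathanasiou \cite{IP} showed that analytic discs can be excluded at the same time. Let $Z$ be a compactification of $\Sigma$, let $E$ be the union of $\Sigma\times\Sigma$ and the diagonal, and let $D=\emptyset$. Theorem~\ref{thm-main} then shows that even nonzero point derivations can be excluded. Our parts lie in the Shilov boundary, however, while those in \cite{IP} lie off it.

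Among finitely generated algebras, the closest earlier example is Wermer's \cite{Wermer}. It is an algebra $R(K)$ with $K$ planar, and so is doubly generated. It has a nontrivial part and no nonzero bounded point derivations, but it does have unbounded ones. Cole, Ghosh, and Izzo \cite{CGI} found a nontrivial polynomial hull in $\C^3$ with neither nontrivial parts nor nonzero bounded point derivations. Izzo \cite{Izzo} found a nontrivial strongly regular $P(X)$, $X\subset\C^2$, with dense exponentials, and this too has neither. For factorization without a bounded approximate identity, which lies behind Theorem~\ref{thm-p}, see \cite{Willis} and \cite{DFP}.

Our construction uses several known ideas. Root extensions and their averaging operator are due to Cole \cite{Cole}. That operator is used to preserve parts in \cite{IP} and \cite{GI}, and to preserve derivations in \cite{GI}. Obtaining strong regularity by passing to a subalgebra is an idea of Feinstein \cite{F}, and attaching families of fibers in order to create a part goes back to Garnett. What we add is a way of attaching fibers that realizes a given equivalence relation, together with two category arguments. One removes the unbounded derivations, and the other produces the generators.

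Section~\ref{prelim} contains background material. In Section~\ref{cheese} we construct two planar sets, and in Section~\ref{roots} we study root extensions over them. The algebra $A$ is defined in Section~\ref{construction}, and Theorems~\ref{thm-main} and~\ref{thm-gen} are proved in Section~\ref{proofs}.

\section{Preliminaries}\label{prelim}

Let $A$ be a uniform algebra on $X$, and let $x\in X$. We write $M_x$ for the ideal of functions that vanish at $x$, and $J_x$ for the ideal of those that vanish near $x$. For an ideal $I$, the set of finite sums of products of two elements of $I$ is denoted by $I^2$. The closed unital subalgebra generated by $f$ and $g$ is denoted by $[f,g]$.

We call $A$ \emph{normal} if, given two disjoint closed subsets of $X$, some function in $A$ is $0$ on the first and $1$ on the second. In that case $X$ is the maximal ideal space of $A$. When $X$ is already known to be the maximal ideal space, it is enough to verify the condition when the second set is a point \cite[Theorems~27.2 and~27.3]{Stout}. We call $A$ \emph{strongly regular} at $x$ if $\ol{J_x}=M_x$, and strongly regular if this holds at every $x$. We say that $A$ has \emph{bounded relative units} at $x$ if there is a constant $c$ such that, for each compact set $C\subset X\sm\{x\}$, some $f\in J_x$ with $\|f\|\le c$ equals $1$ on $C$.

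The \emph{Gleason parts} are the classes of the equivalence relation $\|\phi-\psi\|_{A^*}<2$ on the maximal ideal space. Points $x$ and $y$ lie in different parts if and only if $\sup\{|f(y)|:f\in M_x,\ \|f\|\le1\}=1$ \cite[Lemma~2.6.1]{Browder}.

A \emph{point derivation} at $x$ is a linear functional $d$ on $A$ with $d(fg)=f(x)\,dg+g(x)\,df$. There is a nonzero one if and only if $M_x^2\ne M_x$ \cite[p.~64]{Browder}. A \emph{bounded point derivation of infinite order} at $x$ is a sequence $(d^{(k)})_{k\ge0}$ of bounded linear functionals such that $d^{(0)}f=f(x)$ and $f\mapsto\sum (d^{(k)}f)t^k$ is a homomorphism into the algebra of formal power series. It is \emph{nondegenerate} if $d^{(1)}\ne0$.

The next lemma combines \cite[Proposition~1.5]{F} with standard facts about generalized peak points (see \cite[Section~2]{GI}).

\begin{lemma}\label{bru}
If $A$ has bounded relative units at $x$, then $A$ is strongly regular at $x$, the set $\{x\}$ is a Gleason part, and there is no nonzero point derivation at $x$.
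\end{lemma}

We will use Cohen's theorem \cite{Cohen} that, in a Banach algebra with a bounded approximate identity, every element is a product.

For a compact set $L\subset\C$, let $R(L)$ be the uniform closure on $L$ of the rational functions with poles off $L$. Its maximal ideal space is $L$. By Bishop's localization theorem \cite[Section~II.10]{Gamelin}, a function $f\in C(L)$ is in $R(L)$ provided each point of $L$ has a closed neighborhood $V$ with $f|_{L\cap V}\in R(L\cap V)$.

\begin{lemma}[McKissick]\label{mck}
Let $L\subset\C$ be compact, and let $\vep>0$. There are countably many open discs, each meeting $L$, with sum of radii less than $\vep$, such that $R(L')$ is normal for every compact set $L'\subset L$ that misses these discs.
\end{lemma}

For $L$ a closed disc and $L'$ all that remains of it, this is in \cite{McK} and \cite[Section~27]{Stout}. The stated form follows by enclosing $L$ in a disc, discarding the holes that miss $L$, and restricting functions.

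The last lemma of this section is proved by the method of Urysohn, in a form familiar from ordered spaces \cite{Nachbin}.

\begin{lemma}\label{relation}
Let $E$ be a $\sigma$-compact equivalence relation on a compact Hausdorff space $Z$. Then $E$ is the union of compact sets $E_1\subset E_2\subset\cdots$ with the following property. For each $(x,y)\notin E$ and each $M\in\N$, there is a continuous function $f:Z\to[0,M]$ such that $f(x)=0$, $f(y)=M$, and $|f(u)-f(v)|\le n+1$ whenever $(u,v)\in E_n$.
\end{lemma}

\begin{proof}
Write $E$ as an increasing union of compact symmetric sets $C_n$ containing the diagonal. Let $E_n$ be the $n$-fold composition of $C_n$, and let $E_0$ be the diagonal. These sets are compact and symmetric, and $E_j\circ E_k\subset E_{j+k}$. For a compact set $H$, write $E_k(H)$ for the compact set of points that are $E_k$-related to some point of $H$.

Choose open sets $U_0,\dots,U_M$ successively so that $x\in U_0$ and
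\[
E_{j-i}(\ol{U_i})\subset U_j\quad(i<j),\qquad \ol{U_j}\cap E_{M-j}(\{y\})=\emptyset.
\]
This is possible because, if $E_{j-i}(\ol{U_i})$ met $E_{M-j}(\{y\})$, then $\ol{U_i}$ would meet $E_{M-i}(\{y\})$. Take continuous functions $f_j:Z\to[0,1]$ equal to $0$ on $\ol{U_j}$ and to $1$ off $U_{j+1}$, and set $f=f_0+\dots+f_{M-1}$. Then $f\le j$ on $U_j$ and $f\ge j$ off $U_j$. In particular $f(x)=0$ and $f(y)=M$.

Let $(u,v)\in E_n$, and let $j$ be the least integer greater than $f(u)$. If $j+n\le M$, then $u\in U_j$, so $v\in U_{j+n}$ and $f(v)\le j+n$. The last inequality is trivial if $j+n>M$. Thus $f(v)\le f(u)+n+1$, and the lemma follows by symmetry.
\end{proof}

\section{Two Swiss cheeses}\label{cheese}

Let $\Omega=\{\lambda\in\C:1/4\le|\lambda|\le2\}$, and let
\[
\Theta=\{1-j/200:0\le j\le100\}\cup\{\tfrac12e^{2\pi ij/400}:0\le j<400\}.
\]
Consecutive points of $\Theta$, on the segment $[1/2,1]$ or on the circle $|\lambda|=1/2$, are less than $1/100$ apart. For $t\in\Theta$, let $\Delta_t\subset\Omega$ be the closed disc with center $t$ and radius $1/8$.

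The set $K$ in the next lemma is a variant of O'Farrell's example \cite{OF}. The subset $K'$ retains a nontrivial part but is strongly regular at the point $1$.

\begin{lemma}\label{planar}
There are compact sets $K$ and $K'$, with $\Theta\subset K'\subset K\subset\Omega$, such that the following hold.
\begin{enumerate}
\item[(i)] $R(K)$ is normal. In particular, $K$ is nowhere dense.
\item[(ii)] Let $0<r\le1/8$ and $K_r=\{\lambda\in K:|\lambda-1|\le r\}$. For each $k\ge0$, the functional $f\mapsto f^{(k)}(1)/k!$ extends from the rational functions to a bounded functional $\delta_k$ on $R(K_r)$.
\item[(iii)] If $t,t'\in\Theta$ and $|t-t'|\le1/100$, then $|f(t)-f(t')|\le\|f\|$ for every $f\in R(K'\cap\Delta_t)$.
\item[(iv)] There are functions $u_k\in R(K')$, each equal to $1$ near the point $1$, such that $\|(\lambda-1)u_k\|_{K'}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall two standard estimates. Let $L$ be obtained from the closed disc with center $t$ and radius $r$ by deleting open discs $B_j$ of radii $r_j$. Let $t'$ satisfy $|t-t'|<r$, and suppose that no $\ol{B_j}$ contains $t$ or $t'$. For $f$ rational with poles off $L$,
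\begin{align}
\frac{|f^{(k)}(t)|}{k!}&\le\|f\|_L\Bigl(\frac1{r^k}+\sum_j\frac{r_j}{\dist(t,B_j)^{k+1}}\Bigr),\label{c1}\\
\frac{|f(t)-f(t')|}{|t-t'|}&\le\|f\|_L\Bigl(\frac1{r-|t-t'|}+\sum_j\frac{r_j}{\dist(t,B_j)\dist(t',B_j)}\Bigr).\label{c2}
\end{align}
To obtain these, delete only the first $l$ discs, apply Cauchy's formula, and let $l\to\infty$.

For each $i\ge1$, apply Lemma~\ref{mck} to $L_i=\{\lambda\in\Omega:\dist(\lambda,\Theta)\ge1/i\}$ with $\vep=2^{-i}/24$. The resulting discs are at distance at least $1/(2i)$ from $\Theta$. Enumerate the discs for all $i$ as $B_1,B_2,\dots$, and set $K=\Omega\sm\bigcup B_j$. For every $k$,
\begin{equation}\label{sum}
\sum_j\frac{r_j}{\dist(\Theta,B_j)^k}\le\frac1{24}\sum_{i\ge1}2^{-i}(2i)^k<\infty,
\end{equation}
and the bound equals $1$ when $k=2$. Now (ii) follows from \eqref{c1}.

Let $C\subset K$ be closed and $x\in K\sm C$. Choose a closed annulus $V$ centered at $x$ that misses $\Theta$ and is so small that $C$ lies outside its outer circle. Then $K\cap V\subset L_i$ for some $i$, so some function in $R(K\cap V)$ is $1$ near the inner circle and $0$ near the outer circle. Extend it by these constants. By the localization theorem the extension is in $R(K)$, and it is $1$ at $x$ and $0$ on $C$. This proves (i).

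Next, for each $k\ge1$, apply Lemma~\ref{mck} to $\{1\le|\lambda|\le2\}$ with $\vep=2^{-k}/16$. Let $G_k$ be what remains of this annulus. Choose $h_k\in R(G_k)$ equal to $1$ where $|\lambda|\le4/3$ and to $0$ where $|\lambda|\ge5/3$. Then choose $0<\sigma_k<1/1200$ with $\sigma_k(1+\|h_k\|)\to0$. Move the $k$th family of discs by the map $\lambda\mapsto1+\sigma_k\lambda$, and obtain $K'$ by deleting all the moved discs from $K$. The function $h_k((\lambda-1)/\sigma_k)$, extended by $1$ inside its annulus and by $0$ outside, is an element $u_k$ of $R(K')$. These functions satisfy (iv).

The $k$th moved family lies in $\{\sigma_k/2<|\lambda-1|<1/400\}$, so $\Theta\subset K'$. For distinct $t,t'\in\Theta$, the product of the distances from $t$ and from $t'$ to a disc of this family is at least $\sigma_k/800$. Hence the moved discs together contribute at most $50$ to the sum in \eqref{c2}. The discs $B_j$ contribute at most $1$, by \eqref{sum}. Therefore $|f(t)-f(t')|\le\frac1{100}(9+1+50)\|f\|$, which gives (iii).
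\end{proof}

Note that $\delta_kf$ depends only on the germ of $f$ at $1$, since $\delta_k$ factors through restriction to $K_{r'}$ for each $r'<r$.

We fix $K$ and $K'$ from now on, and let $\cO$ denote the algebra of rational functions with poles off $K$. Since $K$ is nowhere dense, every component of $\C\sm K'$ contains points off $K$. Hence $\cO$ is dense in $R(K')$, by Runge's theorem.

\section{Root extensions, factorization, and generators}\label{roots}

Let $B_0$ be a uniform algebra on $W_0$, and let $\mathcal F_0\subset B_0$. Set
\[
W_1=\{(\omega,(t_f))\in W_0\times\C^{\mathcal F_0}: t_f^2=f(\omega)\text{ for all }f\in\mathcal F_0\},
\]
and let $B_1$ be the uniform algebra on $W_1$ generated by $B_0$ and the coordinates $t_f$. Repeat this with a set $\mathcal F_1\subset B_1$, and so on. Let $W$ be the inverse limit of the spaces $W_j$, let $\pi:W\to W_0$ be the resulting surjection, and let $B$ be the closure of $\bigcup B_j$ in $C(W)$. We call $B$ a \emph{root extension} of $B_0$.

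We need two facts about root extensions. First, if $B_0$ is normal, then so is $B$ \cite[Corollary~2.9]{F}. Second, averaging over the fibers of $\pi$ defines a linear operator $T:B\to B_0$ that is the identity on $B_0$ and satisfies
\[
|Tb(\omega)|\le\max_{\pi^{-1}(\omega)}|b|\qquad(\omega\in W_0)
\]
(see \cite[Theorem~2.1]{Cole} or \cite[Lemma~19.3]{Stout}). In particular, if $b$ is constant on $\pi^{-1}(\omega)$, then $Tb(\omega)$ is that constant.

To keep control of the number of generators, we will extract roots only of special functions. Suppose that $W$ is a compact space and $z:W\to K$ is continuous. We regard functions on $K$ as functions on $W$ by composing with $z$. Call $c\in C(W)$ \emph{unramified} if $P(z,c)=0$ for some monic $P\in\cO[t]$ such that, for each $\lambda\in K$, the roots of $P(\lambda,\cdot)$ are simple and nonzero. A continuous square root of an unramified function is unramified, as one sees by using $P(\lambda,t^2)$.

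The following is a form of the primitive element theorem.

\begin{lemma}\label{primitive}
Let $c_1,\dots,c_l$ be unramified, and let $b\in\cO[c_1,\dots,c_l]$. Then arbitrarily close to $b$ there is an unramified function $c$ with $\cO[c]=\cO[c_1,\dots,c_l]$.
\end{lemma}

\begin{proof}
Let $P_i$ be a polynomial for $c_i$ as in the definition, and let
\[
\Lambda=\cO[t_1,\dots,t_l]/(P_1(t_1),\dots,P_l(t_l)).
\]
This is a free $\cO$-module of rank $d=\prod\deg P_i$, with a basis of monomials. For $\lambda\in K$, let $\Gamma_\lambda\subset\C^l$ be the set of the $d$ points $\xi$ with $P_i(\lambda,\xi_i)=0$ for all $i$. These points are locally holomorphic functions of $\lambda$, and the monomial basis restricts to a basis for the functions on $\Gamma_\lambda$. The differences between distinct roots of $P_i(\lambda,\cdot)$ are bounded above and away from zero on $K$. So a linear form $\ell=\sum\alpha_it_i$ with rapidly decreasing positive coefficients is injective on every $\Gamma_\lambda$.

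Let $\beta\in\Lambda$ represent $b$. Then $\beta+\mu\ell$ is injective on every $\Gamma_\lambda$ unless
\[
\mu=-\frac{\beta(\lambda,\xi)-\beta(\lambda,\xi')}{\ell(\xi)-\ell(\xi')}
\]
for some $\lambda\in K$ and distinct $\xi,\xi'\in\Gamma_\lambda$. These values lie in finitely many sets $h(H)$, where $H\subset K$ is compact and $h$ is holomorphic near $H$. Such a set is nowhere dense, because $K$ is. So we can choose an arbitrarily small $\mu$ that avoids them. For the same reason, we can then choose an arbitrarily small $\nu\in\C$ such that $\beta'=\beta+\mu\ell+\nu$ has no zero on any $\Gamma_\lambda$.

Consider the determinant of $1,\beta',\dots,(\beta')^{d-1}$ with respect to the monomial basis. It has no zero on $K$, since $\beta'$ is injective on each $\Gamma_\lambda$, and so it is a unit of $\cO$. Thus $\Lambda=\cO[\beta']$. The roots at $\lambda$ of the characteristic polynomial of multiplication by $\beta'$ are the values of $\beta'$ on $\Gamma_\lambda$, and so are simple and nonzero. Take $c=\beta'(z,c_1,\dots,c_l)$.
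\end{proof}

Call a uniform algebra $B$, with a given map $z$ into $K$, \emph{admissible} if it is normal and is generated by $\cO$ and a family of unramified functions. By Lemma~\ref{primitive}, such an algebra has the following property:
\begin{equation}\label{approx}
\parbox{0.8\textwidth}{given $w,b\in B$ and $\vep>0$, there is an unramified $c\in B$ with $\|c-w\|<\vep$ and $\dist(b,\cO[c])<\vep$.}
\end{equation}

\begin{lemma}\label{extension}
Every admissible algebra $B_0$ has an admissible root extension $B$ in which the squares are dense. If $B_0$ is separable, then $B$ can be taken to be separable.
\end{lemma}

\begin{proof}
At each step, use \eqref{approx} to choose for $\mathcal F_j$ a dense set of unramified functions in $B_j$, countable if $B_j$ is separable. The new coordinates are unramified, so the process can be continued. Every element of the dense set $\bigcup\mathcal F_j$ is a square in $B$.
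\end{proof}

For the rest of this section, $B$ is an admissible algebra on $W$ in which the squares are dense. Set
\[
F=z^{-1}(1),\qquad J=\{b\in B:b=0\text{ near }F\},\qquad I=\ol J.
\]
By compactness, every neighborhood of $F$ contains a set $\{|z-1|<r\}$.

The next lemma adapts an argument of Feinstein and Heath (see \cite[Lemma~2.2]{GI}) to approximate roots.

\begin{lemma}\label{units}
Let $\omega\in W\sm F$, and let $C\subset W\sm\{\omega\}$ be compact. There is a function $h\in J$ with $\|h\|\le3$ that is $1$ near $\omega$ and $0$ on $C$.
\end{lemma}

\begin{proof}
We may assume that $C$ contains a neighborhood of $F$. By normality, choose $v_1,v_2,v_3\in B$ vanishing on $C$ such that $v_1=1$ near $\omega$ and $v_{i+1}=1$ on the support of $v_i$. Let $n$ be a power of $2$ with $\|v_2\|<2^n$.

The $n$th powers are dense in $B$, and $v_2=v_3^nv_2$. So for each $\eta\in(0,1)$ there is a multiple $g$ of $v_3$ with $\|g^n-v_2\|<\eta$. Since $|g^n-1|<\eta$ on the support of $v_1$, the series
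\[
\varphi=\sum_{j\ge1}\binom{-1/n}{j}v_1(g^n-1)^j
\]
converges in $B$. For small $\eta$ we have $\|g\|\le2$ and $\|\varphi\|\le1/2$. Then $h_0=g(1+\varphi)$ vanishes on $C$, has norm at most $3$, and satisfies $h_0^n=1$ near $\omega$. Hence $h_0$ is constant near $\omega$, and we take $h=h_0/h_0(\omega)$.
\end{proof}

\begin{lemma}\label{factor}
$I^2=I$.
\end{lemma}

\begin{proof}
Call $\chi\in B$ a \emph{cutoff of size} $r$ if $\chi=1$ near $F$ and $\chi=0$ where $|z-1|\ge r$. Let $G_k$ be the set of $f\in I$ such that $\|\chi f\|<1/k$ for some cutoff $\chi$ of size $1/k$. This set is open in $I$ and contains $J$. So $G=\bigcap G_k$ is a dense $G_\delta$ in $I$, and $G$ meets $g-G$ for every $g\in I$. Thus $I=G+G$, and it suffices to show that each $f\in G$ is in $I^2$.

Set $r_0=1$. Successively choose a cutoff $\chi_k$ of size $r_{k-1}/2$ with $\|\chi_kf\|<4^{-k}$, and a positive $r_k<r_{k-1}/2$ such that $\chi_k=1$ where $|z-1|\le r_k$. Then
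\[
f=(1-\chi_1)f+\sum_{k\ge1}f_k,\qquad f_k=(\chi_k-\chi_{k+1})f.
\]
The first term is in $J$, and $J=J^2$ by normality.

We have $\|f_k\|\le2\cdot4^{-k}$, and $f_k$ vanishes off $\{r_{k+1}\le|z-1|\le r_{k-1}/2\}$. Choose $v_k\in B$ equal to $1$ on this set and to $0$ off $\{r_{k+1}/2<|z-1|<r_{k-1}\}$. Then $v_k\in J$, and $v_jv_k=0$ when $|j-k|\ge3$. Put $\vep_k=2^{-k}/(1+\|v_k\|)$, and choose $g_k\in B$ with $\|f_k-g_k^2\|\le\vep_k^2$. Since $f_k=v_k^2f_k$, we have $f_k=a_k^2+b_kc_k$, where
\[
a_k=v_kg_k,\qquad b_k=\vep_kv_k,\qquad c_k=\vep_k^{-1}v_k(f_k-g_k^2).
\]
Here $\|b_k\|$ and $\|c_k\|$ are at most $2^{-k}$, and hence $\|a_k\|^2\le3\cdot4^{-k}$. When $k$ runs over one residue class modulo $3$, all cross terms vanish, and so
\[
\sum f_k=\Bigl(\sum a_k\Bigr)^2+\Bigl(\sum b_k\Bigr)\Bigl(\sum c_k\Bigr)\in I^2.\qedhere
\]
\end{proof}

The last lemma of this section supplies the generators. Adding a small multiple of a pole to a generator is the device of Hoffman, Bishop, and Rossi \cite{Rossi}, and related devices appear in \cite{CGI} and \cite{Izzo}. The point here is that the generator need not be changed on $F$.

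\begin{lemma}\label{generate}
Suppose that $B$ is separable, and let $w_0\in B$. Then there is a function $w\in w_0+I$ such that $[z,w]$ contains $\cO$ and $I$.
\end{lemma}

\begin{proof}
For $\lambda\notin K$, $b\in J$, and $\vep>0$, define subsets of the complete metric space $w_0+I$ by
\begin{align*}
G_\lambda&=\{w: z-\lambda\text{ is invertible in }[z,w]\},\\
G_{b,\vep}&=\{w:\dist(b,R(K)[w])<\vep\},
\end{align*}
where $R(K)[w]$ consists of the polynomials in $w$ with coefficients in $R(K)$. The second set is clearly open. So is the first, because $w\in G_\lambda$ if and only if $\|1-(z-\lambda)Q(z,w)\|<1$ for some polynomial $Q$.

It is enough to show that these sets are dense. For then, let $\lambda$ run over a countable dense subset of $\C\sm K$, let $b$ run over a countable dense subset of $J$, and let $\vep$ run over the positive rationals. By Baire's theorem some $w$ lies in all the corresponding sets. The algebra $[z,w]$ then contains $R(K)$, and hence also $I$.

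\emph{Density of $G_\lambda$.} Let $w\in w_0+I$. Fix $\chi\in R(K)$ that is $1$ near $1$ and is $0$ at all points whose distance from $1$ is at least $|\lambda-1|/2$. By \eqref{approx}, choose an unramified $c$ close to $w$, and let $P$ be a polynomial for $c$, of degree $d$. Let $N\ge1$ exceed the order of the pole at $\lambda$ of each coefficient of $P$. Let $p$ be a polynomial with $p(\lambda)=1$ that cancels all other finite poles of these coefficients. For small $\eta\ne0$, set $c'=c+\eta(z-\lambda)^{-N}$ and
\[
\Pi(\xi,t)=(-\eta)^{-d}p(\xi)(\xi-\lambda)^{Nd}P\bigl(\xi,t-\eta(\xi-\lambda)^{-N}\bigr).
\]
Then $\Pi$ is a polynomial, $\Pi(\lambda,t)\equiv1$, and $\Pi(z,c')=0$.

The function $w'=w+(1-\chi)(c'-w)$ lies in $w+J$. Since $\chi$ was fixed first, $w'$ can be made arbitrarily close to $w$. It equals $c'$ wherever $\chi$ vanishes, so $\Pi(z,w')=0$ wherever $|z-1|\ge|\lambda-1|/2$. Hence, for large $k$,
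\[
g=\Bigl(\frac{z-1}{\lambda-1}\Bigr)^k\Pi(z,w')
\]
has norm less than $1$. Thus $1-g$ is invertible in $[z,w']$. It is also the product of $z-\lambda$ with a polynomial in $z$ and $w'$. Therefore $w'\in G_\lambda$.

\emph{Density of $G_{b,\vep}$.} Since $R(K)$ is normal, we can choose $v\in R(K)$ vanishing near $1$ with $vb=b$, and then $\chi\in R(K)$ equal to $1$ near $1$ with $\chi v=0$. Given $w\in w_0+I$, use \eqref{approx} to choose $c$ close to $w$ and $H\in\cO[t]$ with $\|v\|\,\|b-H(z,c)\|<\vep$. Then $w'=w+(1-\chi)(c-w)$ is in $w+J$, is close to $w$, and equals $c$ wherever $v\ne0$. Consequently
\[
\|b-vH(z,w')\|=\|v(b-H(z,c))\|<\vep.\qedhere
\]
\end{proof}

\section{Construction of the algebra}\label{construction}

Let $Z$, $E$, and $D$ be as in Theorem~\ref{thm-main}. Choose sets $E_n$ as in Lemma~\ref{relation}, and write $D$ as the union of compact sets $D_1\subset D_2\subset\cdots$. We will join each pair in $E_n$ by a piece of a covering space of $K'$ that winds many times around the origin. To each point of $D_n$ we will attach a small piece of $K$.

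Consider the compact space
\[
Y=\{\zeta=(\zeta_k)_{k\ge0}:\zeta_0\in K,\ \zeta_{k+1}^4=\zeta_k\}.
\]
The algebra on $Y$ generated by $R(K)$ and the coordinates $\zeta_k$ is a root extension of $R(K)$, and so is normal. When $e^\tau\in K$, write $\zeta(\tau)$ for the point $(e^{\tau/4^k})_k$ of $Y$. For $n\ge1$, set
\[
m_n=1+4+\dots+4^{n-1},\qquad\theta_n=2\pi m_n/4^n,\qquad q_n=\zeta(2\pi im_n),
\]
and set $p=\zeta(0)$. Then $\theta_1=\pi/2$ and $\pi/2\le\theta_n<2\pi/3$. For $1\le k\le n$, the $k$th coordinate of $q_n$ is $e^{i\theta_k}$. So $(q_n)$ converges to a point $q_\infty$, for which the last statement also holds. When $\zeta_0\in\Delta_1$, put
\[
\rho(\zeta)=(\zeta_k\zeta_0^{-1/4^k})_{k\ge0},
\]
using principal branches. This is the point over $1$ on the same sheet as $\zeta$.

Choose a continuous surjection $\kappa:Z'\to Z$ from a totally disconnected compact Hausdorff space, metrizable if $Z$ is. Put $E_\infty=Z\times Z$ and $D_\infty=Z$. In $Z'\times Z'\times(\N\cup\{\infty\})$, consider the closed sets
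\[
S_1=\{(x',y',n):(\kappa x',\kappa y')\in E_n\},\qquad S_2=\{(x',x',n):\kappa x'\in D_n\},
\]
and let $S$ be their disjoint union. For $s=(x',y',n)\in S$, write $x(s)=\kappa x'$, $y(s)=\kappa y'$, and $n(s)=n$.

Let $W_0$ be the set of all $(s,\zeta)\in S\times Y$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $s\in S_1$, $\zeta_0\in K'$, and $\rho(\zeta)\in\{p,q_{n(s)}\}$ in case $|\zeta_0-1|<1/8$;
\item[(b)] $s\in S_2$, $|\zeta_0-1|\le1/(8+n(s))$, and $\rho(\zeta)=p$.
\end{enumerate}
Here $1/\infty=0$. The set $W_0$ is closed in $S\times Y$. Put $z=\zeta_0$, and let $B_0$ be the uniform algebra on $W_0$ generated by $C(S)$, $\cO$, and the $\zeta_k$.

The algebra $B_0$ is normal. Indeed, given two disjoint closed subsets of $W_0$, we can partition $S$ into finitely many clopen sets over each of which they have disjoint projections to $Y$. Also, each $\zeta_k$ is unramified, and $C(S)$ is generated by the functions with values in $\{1,2\}$, which are unramified. So $B_0$ is admissible.

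Let $B$ on $W$ be given by Lemma~\ref{extension}, and let $\pi$, $T$, $F$, $J$, and $I$ be as in Section~\ref{roots}. We regard $s$, $\zeta$, and $\rho$ as defined on $W$ through $\pi$. On $U=\{|z-1|<1/8\}\subset W$, define
\[
\gamma=x(s)\ \text{ where }\rho=p,\qquad\gamma=y(s)\ \text{ where }\rho=q_{n(s)}.
\]
The function $\zeta_1z^{-1/4}$ equals $1$ in the first case and $i$ in the second, so $\gamma:U\to Z$ is continuous. It maps $F$ onto $Z$.

Fix $\chi\in R(K)$ that is $1$ near $1$ and is $0$ where $|\lambda-1|\ge1/16$. For $f\in C(Z)$, let $Lf$ equal $\chi(z)\,(f\circ\gamma)$ on $U$ and $0$ off $U$. Then
\[
Lf=\chi(z)f(x(s))+\chi(z)\,\frac{\zeta_1z^{-1/4}-1}{i-1}\,\bigl(f(y(s))-f(x(s))\bigr).
\]
Since $\chi\lambda^{-1/4}\in R(K)$ by localization, $L$ is a bounded linear map of $C(Z)$ into $B_0$.

Let $A'$ be the algebra of those $a\in B$ that agree, on some neighborhood of $F$, with a finite sum
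\begin{equation}\label{germ}
\sum_j(f_j\circ\gamma)\,r_j(z),\qquad f_j\in C(Z),\ r_j\in\cO.
\end{equation}
Thus $A'$ is generated as an algebra by $J$, $\cO$, and the range of $L$. Let $A$ be the closure of $A'$, and note that $I\subset A$. Let $X$ be the quotient of $W$ obtained by identifying points of $F$ at which $\gamma$ takes the same value. The elements of $A$ are continuous functions on $X$.

\begin{lemma}\label{normal}
The space $X$ is compact Hausdorff, the image of $F$ in $X$ is a copy of $Z$, and $A$ is a normal uniform algebra on $X$. If $Z$ is metrizable, then so is $X$.
\end{lemma}

\begin{proof}
Let $C_0,C_1\subset W$ be the preimages of two disjoint closed subsets of $X$. The compact sets $\gamma(C_0\cap F)$ and $\gamma(C_1\cap F)$ are disjoint, so we can choose $f\in C(Z)$ equal to $j$ near $\gamma(C_j\cap F)$ for $j=0,1$. The closure $H_j$ of $C_j\cap\{Lf\ne j\}$ then misses $F$. By the normality of $B$, there are $v\in J$ equal to $1$ on $H_0\cup H_1$ and $g\in B$ equal to $j$ on $C_j$. The function $Lf+v(g-Lf)$ lies in $A'$ and equals $j$ on $C_j$.

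Points of $X$ are closed, so in particular $A$ separates points and $X$ is Hausdorff. Hence $\gamma$ induces a homeomorphism from the image of $F$ onto $Z$. If $Z$ is metrizable, then $B$ and $A$ are separable, and so $X$ is metrizable.
\end{proof}

From now on we identify $Z$ with the image of $F$. Let $e\in B$ be the characteristic function of the set where $s\in S_1$.

\begin{lemma}\label{lipschitz}
If $b\in B$ and $|b|\le c\,e\,|z-1|$ near $F$ for some constant $c$, then $b\in I$.
\end{lemma}

\begin{proof}
Let $u_k$ be as in Lemma~\ref{planar}(iv). The function $eu_k(z)$ is in $B$, because $\cO$ is dense in $R(K')$. By hypothesis, $b-beu_k(z)$ is in $J$. Since $|b|\le c'|z-1|$ on all of $W$ for some constant $c'$, we have $\|beu_k(z)\|\to0$.
\end{proof}

\section{The Gleason parts and the point derivations}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We show that the algebra $A$ of Section~\ref{construction} has the required properties. Assertion (iv) follows from Lemma~\ref{units}, on taking the functions $1-h$. In view of Lemma~\ref{bru}, it remains to consider the points of $Z$.

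\smallskip
\emph{Step 1: Related points lie in the same part.} Let $(x_0,y_0)\in E_n$ with $n$ finite. Choose $s\in S_1$ with $x(s)=x_0$, $y(s)=y_0$, and $n(s)=n$. Consider the path that goes along the real axis from $1$ to $1/2$, then $m_n$ times counterclockwise around the circle $|\lambda|=1/2$, and then back to $1$. Let $t_0,\dots,t_l$ be the successive points of $\Theta$ on this path. Let $\tau_0=0,\dots,\tau_l=2\pi im_n$ be their logarithms, continued along the path.

For each $j$, the map
\[
\lambda\mapsto\bigl(s,\zeta(\tau_j+\Log(\lambda/t_j))\bigr)
\]
sends $K'\cap\Delta_{t_j}$ into $W_0$. If $|t_j|=1/2$, this is because $\Delta_{t_j}$ misses $\Delta_1$. Otherwise $\im\tau_j$ is $0$ or $2\pi m_n$, so $\rho$ takes the value $p$ or $q_n$ at the image of each point of $\Delta_1$.

Composition with this map takes $B_0$ into $R(K'\cap\Delta_{t_j})$. By Lemma~\ref{planar}(iii), the points $(s,\zeta(\tau_j))$ and $(s,\zeta(\tau_{j+1}))$ therefore lie in the same part for $B_0$. Hence so do $(s,p)$ and $(s,q_n)$. For $a\in A$, we have $a(x_0)=Ta(s,p)$ and $a(y_0)=Ta(s,q_n)$, and $\|Ta\|\le\|a\|$. Thus $\|x_0-y_0\|_{A^*}<2$.

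\smallskip
\emph{Step 2: Unrelated points lie in different parts.} Let $(x_0,y_0)\notin E$ and $M\in\N$, and let $f$ be the function given for these data by Lemma~\ref{relation}. For $k\ge1$, set
\[
g_k=\frac{2-\zeta_k-\zeta_k^{-1}}{2-2\cos\theta_k}.
\]
Then $g_k(p)=0$, and $g_k(q_n)=1$ for $k\le n\le\infty$. The denominator is at least $2$, and $\bigl|\log|\zeta_k|\bigr|\le4^{-k}\log4$. It follows that $|\im g_k|\le2\cdot4^{-k}$.

The function $k(s)=\min\{n(s),M\}$ is locally constant on $S$, so
\[
\Phi=f(x(s))+\bigl(f(y(s))-f(x(s))\bigr)g_{k(s)}
\]
belongs to $B$. By the choice of $f$, we have $|f(y(s))-f(x(s))|\le k(s)+1$. Hence $|\im\Phi|\le1$.

For $k=k(s)$, the coordinate $\zeta_k$ equals $z^{1/4^k}$ where $\rho=p$, and equals $e^{i\theta_k}z^{1/4^k}$ where $\rho=q_{n(s)}$. Also $x(s)=y(s)$ for $s\in S_2$. So $|\Phi-Lf|\le c\,e\,|z-1|$ near $F$, for some constant $c$. By Lemma~\ref{lipschitz}, $\Phi$ is in $A$ and $\Phi|_Z=f$.

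The function $\tanh(\pi\tau/8)$ maps the strip $|\im\tau|<2$ into the unit disc. By Runge's theorem, $a=\tanh(\pi\Phi/8)$ is in $A$. It satisfies $\|a\|\le1$, $a(x_0)=0$, and $a(y_0)=\tanh(\pi M/8)$. Letting $M\to\infty$ shows that $x_0$ and $y_0$ lie in different parts. This completes the proof of (i).

\smallskip
\emph{Step 3: The points of $D$.} Let $x_0\in D_n$ with $n$ finite. Choose $s\in S_2$ with $x(s)=x_0$ and $n(s)=n$, and put $r=1/(8+n)$. For $b\in B_0$, the function $b_s(\lambda)=b(s,\zeta(\Log\lambda))$ belongs to $R(K_r)$. Using Lemma~\ref{planar}(ii), define bounded functionals on $A$ by
\[
d^{(k)}a=\delta_k\bigl((Ta)_s\bigr).
\]
Suppose that $a\in A'$ agrees near $F$ with the sum \eqref{germ}. That sum is constant on the fibers of $\pi$, so $(Ta)_s=\sum f_j(x_0)r_j$ near $1$. Therefore $\sum(d^{(k)}a)t^k$ is the Taylor series at $t=0$ of $\sum f_j(x_0)r_j(1+t)$. This series depends multiplicatively on $a\in A'$, and by continuity the same is true on $A$. Since $d^{(0)}a=a(x_0)$ and $d^{(1)}z=1$, assertion (ii) follows.

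\smallskip
\emph{Step 4: The points of $Z\sm D$.} Let $x_0\in Z\sm D$. For each neighborhood $V$ of $x_0$ in $Z$, choose a continuous function $\varphi_V:Z\to[0,1]$ that is $1$ near $x_0$ and $0$ off $V$. The functions $1-L\varphi_V$ form a bounded net in $J_{x_0}$. We claim that, as $V$ shrinks to $x_0$,
\begin{equation}\label{bai}
\dist(a\,L\varphi_V,\ I)\to0\qquad\text{for every }a\in M_{x_0}.
\end{equation}

Since the net is bounded, we may assume that $a\in A'\cap M_{x_0}$. Let $a$ agree near $F$ with the sum \eqref{germ}, and put $r=\sum f_j(x_0)r_j$. Then $r(1)=0$. Up to an element of $J$, the product $a\,L\varphi_V$ equals
\[
\sum_jL\bigl(\varphi_V(f_j-f_j(x_0))\bigr)r_j(z)+e\,r(z)L\varphi_V+(1-e)\,r(z)L\varphi_V.
\]
The first term tends to zero uniformly. The second is in $I$, by Lemma~\ref{lipschitz}. For the third, fix $n$. Eventually $V$ misses $D_n$, and then this term is zero except at points where $s\in S_2$ and $n(s)>n$. At those points $|z-1|<1/n$. Since $r(1)=0$, the third term also tends to zero uniformly. This proves \eqref{bai}.

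Because $J\subset J_{x_0}$, it follows from \eqref{bai} that $J_{x_0}$ is dense in $M_{x_0}$. It also follows that $M_{x_0}/I$ has a bounded approximate identity. Cohen's theorem gives $M_{x_0}=M_{x_0}^2+I$, and Lemma~\ref{factor} gives $I=I^2\subset M_{x_0}^2$. Hence $M_{x_0}=M_{x_0}^2$, and (iii) is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gen}]
Let $f_1,\dots,f_m$ be the coordinate functions on $Z$. Since $Z$ is metrizable, $B$ is separable. By Lemma~\ref{generate}, there is a function $w\in Lf_1+I$ such that $[z,w]$ contains $\cO$ and $I$.

Let $A_1$ be the closed unital subalgebra of $A$ generated by
\[
z-1,\quad w,\quad Lf_2,\ \dots,\ Lf_m.
\]
It contains $\cO$ and $I$, and hence also $Lf_1$. For each polynomial $Q$, the functions $L(Q(f_1,\dots,f_m))$ and $Q(Lf_1,\dots,Lf_m)$ differ by an element of $J$. Since $L$ is bounded and $P(Z)=C(Z)$, the algebra $A_1$ contains the range of $L$. Thus $A_1=A$.

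As $X$ is the maximal ideal space of $A$, these $m+1$ generators map $X$ homeomorphically onto a polynomially convex subset of $\C^{m+1}$ and identify $A$ with $P(X)$. The first generator vanishes exactly on $Z$, where the others restrict to $f_1,\dots,f_m$. Finally, the homomorphism $a\mapsto\sum(d^{(k)}a)t^k$ of Step~3 annihilates $I$. So it sends the generators to $t,f_1(x_0),\dots,f_m(x_0)$, and this gives the last assertion.
\end{proof}

We close with two matters that are not settled here. First, the number $m+1$ in Theorem~\ref{thm-gen} is best possible for $m=1$, but for $m\ge2$ we know only that it is within one of best possible. Indeed, if $X\subset\C^N$ is polynomially convex and $P(X)$ is normal, then every compact subset of $X$ is polynomially convex, and so has no complex \v Cech cohomology in degrees $\ge N$ \cite[Theorem~10.6]{Stout}. If $X$ contains an $m$-dimensional cube, then it contains an $(m-1)$-sphere, and hence $N\ge m$. Second, in our algebras every point that carries a nonzero point derivation carries a nonzero bounded one. We have not determined which sets can occur as the set of points where nonzero point derivations exist but are all unbounded.

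\end{document}
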